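\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mw}{\mathcal{M}^{\mathrm{wt}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
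\newcommand{\mf}{\mathfrak}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator*{\colim}{colim}

\title{Every conical quotient is a moduli space\\ of rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlessinger and Stasheff showed that the rational homotopy types with a given cohomology algebra form the quotient of a conical affine variety by an algebraic group, and asked whether every such quotient occurs. We prove that every finite-dimensional one does, together with its scheme structure, and already for closed simply connected manifolds. The same orbit spaces also classify fibrations with a fixed base and fibre. In particular, every projective variety over $\Q$ parametrizes the non-formal homotopy types with some fixed cohomology ring.
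\end{abstract}

\tableofcontents

\section{Introduction}

A simply connected space is rarely determined by its rational cohomology ring, and the extent of this failure is measured by algebraic geometry. Halperin and Stasheff \cite{HS} described every space with cohomology $H$ as a perturbation of the formal one. Lemaire--Sigrist \cite{LS}, F\'elix \cite{Fel} and Schlessinger--Stasheff \cite{SS} developed this into a classification. Their work provided one of the first examples of a moduli problem governed by a dg Lie algebra, long before the general theorem of Pridham and Lurie \cite{Pri,DAGX}.

Let $H$ be a finite-dimensional graded commutative $\Q$-algebra which is simply connected, so that $H=\Q\oplus H^{\geq 2}$. For a commutative $\Q$-algebra $K$, let $\M_H(K)$ be the space of augmented commutative dg $K$-algebras $A$ with a \emph{marking} $H^*(A)\cong H\otimes K$. Forgetting the marking gives the set
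\[
\T_H(K)=\pi_0\M_H(K)/\Aut(H\otimes K).
\]
Thus $\T_H(\Q)$ is the set of simply connected rational homotopy types with cohomology isomorphic to $H$. The classification describes these sets in terms of the following structure.

\begin{definition}\label{def:conical}
A \emph{conical action} consists of an affine $\Q$-scheme $V$ of finite type, a linear algebraic group $\Gamma$ acting on $V$, and a cocharacter $\lambda\colon\Gm\to\Gamma$ such that, as $s\to 0$:
\begin{enumerate}
\item $\lambda(s)$ contracts $V$ to a point, its \emph{vertex}. In other words, the induced grading on $\OO(V)$ is nonnegative and $\OO(V)_0=\Q$.
\item $\lambda(s)\gamma\lambda(s)^{-1}$ has a limit for every point $\gamma$ of $\Gamma$.
\end{enumerate}
In this case $\Gamma=G\rtimes\Gamma_0$, where $\Gamma_0$ is the centralizer of $\lambda$ and $G$ is the unipotent group of elements with limit $1$ \cite[Proposition 2.1.8]{CGP}.
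\end{definition}

For every $H$ there is a conical action with
\[
\pi_0\M_H(K)=V(K)/G(K),\qquad\qquad \T_H(K)=V(K)/\Gamma(K);
\]
see Remark \ref{rem:SS}. Schlessinger and Stasheff raise the converse in the introduction of \cite{SS}: ``The principal problem left is to decide whether an arbitrary quotient variety can arise as a moduli space for homotopy types or fibrations.''

The earlier results in this direction that we know of concern particular examples. Many are computed in \cite{LS,Fel,SS,SY}, and Lupton \cite{Lup} showed that $\T_H(\Q)$ can have any positive finite cardinality. The obstacle to a general construction is that one may only choose the cup product. Every Massey product compatible with it then occurs in the moduli space, and none can be required to be nonzero. Both the equations of $V$ and the group law of $G$ must therefore be written into a ring with zero differential.

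\subsection*{Statement of results}

We solve the problem of Schlessinger and Stasheff for quotients of finite type: the conditions of Definition \ref{def:conical} are the only constraints.

\begin{theorem}\label{thm:main}
For every conical action $(V,\Gamma,\lambda)$ there is a simply connected Poincar\'e duality algebra $H$ over $\Q$, together with an equivalence of groupoids and an induced bijection
\[
V(K)\hq G(K)\;\simeq\;\tau_{\leq 1}\M_H(K),\qquad\qquad V(K)/\Gamma(K)\;\cong\;\T_H(K),
\]
natural in the commutative $\Q$-algebra $K$. The vertex corresponds to the formal algebra. Every rational homotopy type in $\T_H(\Q)$ contains a closed simply connected smooth manifold.
\end{theorem}

Since $K$ is arbitrary and $G$ is unipotent, the first equivalence identifies the moduli stack of marked homotopy types with the quotient stack $[V/G]$. In particular, the stabilizer of a point in $G(\Q)$ is the group of homotopy classes of self-equivalences of the corresponding space that induce the identity on cohomology. The theorem resembles Murphy's law in algebraic geometry \cite{Mne,Vak,Jel}, but it is a global statement and involves no smooth factors or retractions.

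Our method has a parallel in the work of Calaque, Campos and Nuiten \cite{CCN}. They extend the Lurie--Pridham correspondence to operadic algebras \emph{relative to a base dg-category}, and show that a moduli problem can become much simpler over a well-chosen base. We use two bases:
\begin{enumerate}[label=(\alph*)]
\item the representations of a torus, that is, extra gradings by \emph{weights}. Over this base a conical quotient is a single value of a formal moduli problem, namely its value on the Artin algebra
\[
S_b=\Q[t]/(t^{b+1}),\qquad |t|=0,\quad \wt(t)=1.
\]
\item a cube-shaped poset. Over this base a dg algebra can be replaced by a diagram of algebras with zero differential.
\end{enumerate}
We first solve the problem over these bases and then absorb each of them into the ring $H$. This gives the following more general result.

\begin{theorem}\label{thm:general}
Let $b,n\geq 1$. Let $E$ be a finite-dimensional commutative dg $\Q$-algebra with weights in $[0,b]$ and $E_0=\Q$, and let a linear algebraic group $\Gamma_0$ act on $E$ preserving the weights. Then there is a simply connected Poincar\'e duality algebra $H$, of odd formal dimension at least $5$, and a map from the space of weight-preserving algebra maps
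\[
\Map(E,S_b\otimes K)\longrightarrow \M_H(K),
\]
natural in $K$, with the following properties:
\begin{enumerate}
\item It is an equivalence on $n$-truncations, and sends the trivial map to $H\otimes K$.
\item On $\pi_0$ it identifies the orbits of $\Gamma_0(K)\times K^\times$, where $K^\times$ acts through the weights, with the orbits of $\Aut(H\otimes K)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} (from Theorem \ref{thm:general})]
Let $C$ be the Chevalley--Eilenberg algebra of $\mathrm{Lie}(G)$ with coefficients in $\OO(V)$, and let $E$ be its quotient by the weights $>b$. For large $b$, Lemma \ref{lem:quotient} gives
\[
\Map(E,S_b\otimes K)\simeq\Map(C,S_b\otimes K)\simeq V(K)\hq G(K).
\]
Apply Theorem \ref{thm:general} with $n=1$. The group $K^\times$ acts through $\lambda$ and $\Gamma(K)=G(K)\rtimes\Gamma_0(K)$, so the set of orbits in (2) is $V(K)/\Gamma(K)$. Finally, every simply connected rational Poincar\'e duality space of odd dimension at least $5$ is the rationalization of a closed simply connected smooth manifold \cite[Theorem 13.2]{Sul}, \cite[Th\'eor\`eme 1]{Bar}.
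\end{proof}

The half of the problem that concerns fibrations follows from Theorem \ref{thm:main} by a change of grading.

\begin{theorem}\label{thm:fibrations}
For every conical action $(V,\Gamma,\lambda)$ there are rationalizations $B$ and $X$ of finite simply connected complexes such that the fibre homotopy types of fibrations over $B$ with fibre $X$ are in bijection with $V(\Q)/\Gamma(\Q)$.
\end{theorem}

Schlessinger and Stasheff also allow infinite-dimensional $H$, which leads to pro-varieties. We do not consider these.

Several steps of the construction have precedents. Gerstenhaber and Schack \cite{GS} replace a diagram of associative algebras by a single algebra with the same deformations. Our commutative substitute is a truncated Rees algebra, and truncations of graded algebras are used for a similar purpose by Ciocan-Fontanine and Kapranov \cite{CK}. Choosing degrees so as to exclude unwanted maps is the method by which Costoya and Viruel \cite{CV} realize finite groups as groups of self-equivalences. The description of a unipotent quotient as a mapping space belongs to To\"en's theory of affine stacks \cite{Toe}.

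\subsection{Outline and reading guide}

Section \ref{sec:moduli} defines the moduli spaces and writes a conical quotient as a mapping space. Section \ref{sec:examples} contains applications and the proof of Theorem \ref{thm:fibrations}. It can be read without the later sections.

Theorem \ref{thm:general} is proved through a chain
\[
\Map(E,S_b\otimes K)\;\simeq\;\Mw_F(K)\;\simeq\;\Mw_{H_F}(K)\;\simeq\;\Mw_H(K)\longrightarrow\M_H(K),
\]
where $F$ is a cube of algebras and $\Mw$ denotes moduli with weights. Section \ref{sec:rees} constructs the algebra $H_F$ and the second equivalence. Section \ref{sec:cube} constructs $F$ and the first equivalence. Section \ref{sec:base} deals with the last two maps. Two auxiliary facts are proved in Appendix \ref{sec:toolkit}.

\subsection{Conventions}\label{sec:conventions}

\noindent\textbf{Algebras.} Unless stated otherwise, $K$ is a commutative $\Q$-algebra, and an \emph{algebra} is a commutative dg algebra with differential of degree $+1$. It is \emph{discrete} if its cohomology lies in degree $0$. Augmentation ideals are written $A^+$. Inverting quasi-isomorphisms gives an $\infty$-category with mapping spaces $\Map$. In characteristic zero this is the $\infty$-category of commutative algebra objects in the derived $\infty$-category \cite{Hin}. We write $\Omega_p$ for the polynomial forms on the $p$-simplex.

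\medskip
\noindent\textbf{Weights.} A \emph{weighted} algebra has an extra grading by $\Z^m$. This grading produces no signs and is preserved by differentials and by maps. A weighted algebra is \emph{connected} if its weights lie in $\N^m$ and $K\to A_0$ is a quasi-isomorphism. The algebra $K$ is terminal among connected algebras, so these have an essentially unique augmentation. We use two operations.
\begin{itemize}[leftmargin=*]
\item \emph{Truncation.} Let $\Sigma\subseteq\N^m$ be downward closed. Passing to the subalgebra with weights in $\N^m$, and dividing by the weights outside $\Sigma$, are exact functors. They are respectively right and left adjoint to the inclusions. Hence algebras with weights in $\Sigma$ present the full subcategory of algebras whose cohomology has weights in $\Sigma$. Maps to such an algebra from a connected algebra $A$ depend only on the truncation of $A$.
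\item \emph{Shearing.} Given a linear map $\omega\colon\Z^m\to2\Z$, we may add $\omega(\chi)$ to all degrees in weight $\chi$. This is an automorphism of the category of weighted algebras.
\end{itemize}

\noindent\textbf{Spaces.} We write $\tau_{\leq n}$ for Postnikov truncation and $\hq$ for homotopy quotients. Groupoids are identified with $1$-truncated spaces.

\section{Moduli problems for homotopy types}\label{sec:moduli}

In this section we define the moduli spaces, recall how to compute them, and express conical quotients in the same language.

\begin{definition}
Let $H$ be an augmented $\Q$-algebra with zero differential. A \emph{realization} of $H$ over $K$ is an augmented $K$-algebra $A$ with an isomorphism $H^*(A)\cong H\otimes K$. The space $\M_H(K)$ of realizations is the homotopy fibre over $H\otimes K$ of the functor $H^*$ on maximal subgroupoids.

If $H$ is weighted, then $\Mw_H(K)$ is the space of weighted realizations. For a diagram $F$ of weighted algebras with zero differential we define $\Mw_F(K)$ in the same way, using diagrams of the same shape. In each case, automorphisms of $H\otimes K$ or $F\otimes K$ act by changing the marking.
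\end{definition}

Recall that a \emph{minimal $C_\infty$-algebra} has operations $m_k$ of arity $k\geq 2$ and degree $2-k$. An \emph{$\infty$-morphism} has components $f_k$ of arity $k\geq1$ and degree $1-k$.

\begin{proposition}\label{prop:minimal}
Let $K$ be a graded commutative $\Q$-algebra with zero differential.
\begin{enumerate}
\item An augmented $K$-algebra $A$ with $H^*(A^+)$ free over $K$ is equivalent to a minimal $K$-linear $C_\infty$-structure on $H^*(A^+)$, by an equivalence inducing the identity on cohomology.
\item The mapping space between two such minimal structures $M,M'$ is the Kan complex whose $p$-simplices are the $\infty$-morphisms from $M$ to $M'\otimes\Omega_p$.
\end{enumerate}
The same holds for weighted algebras, with all operations and components required to preserve weights.
\end{proposition}

\begin{proof}
Part (1) is homotopy transfer \cite[Section 10.3]{LV}. It applies because a cofibrant $K$-module with free cohomology is homotopy equivalent to its cohomology. Part (2) is the description of algebras over a base in \cite[Section 7.1]{CCN}. We use the symmetric monoidal base whose objects are the weights, each with endomorphism ring $K$, as in \cite[Section 3.4]{CCN}.
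\end{proof}

\begin{remark}\label{rem:SS}
This recovers the classification quoted in the introduction, in the form given by Kadeishvili \cite{Kad}. If $H$ is finite-dimensional and simply connected, then $m_k$ and $f_k$ vanish for large $k$ by degree. The minimal structures extending the product of $H$ therefore form an affine scheme $V$ of finite type. The families $(f_k)$ with $f_1\in\Aut(H)$ form a linear algebraic group $\Gamma$, which acts on $V$ by transport of structure. The automorphism $x\mapsto s^{-|x|}x$ multiplies $m_k$ by $s^{k-2}$ and $f_k$ by $s^{k-1}$. This is a conical action, and $G$ is given by $f_1=\mathrm{id}$.
\end{remark}

Now let $(V,\Gamma,\lambda)$ be any conical action. Put $\mf u=\mathrm{Lie}(G)$ and let
\[
C=C^*(\mf u,\OO(V))=\Lambda(\mf u^\vee)\otimes\OO(V)
\]
be the Chevalley--Eilenberg algebra. Pulling back along $\lambda$ makes it a connected weighted algebra, finite-dimensional in each weight, on which $\Gamma_0$ acts.

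\begin{lemma}\label{lem:quotient}
Suppose that $b\geq1$ bounds the weights of $\mf u^\vee$ and of the generators and relations in a homogeneous presentation of $\OO(V)$. Then there is a natural $\Gamma_0(K)$-equivariant equivalence
\[
V(K)\hq G(K)\simeq\Map(C,S_b\otimes K).
\]
\end{lemma}

\begin{proof}
For a weighted algebra $A$, write $X(A)$ for the simplicial set of strict weighted maps $A\to S_b\otimes K\otimes\Omega_\bullet$. It computes $\Map(A,S_b\otimes K)$ when $A$ is cofibrant.

The algebra $C$ has a presentation in weights $\leq b$. A $p$-simplex of $X(C)$ is therefore the same as an unweighted map $C\to K\otimes\Omega_p$. Such a map consists of a flat $\mf u\otimes K$-valued connection on the simplex and a horizontal point of $V(K\otimes\Omega_p^0)$. Put $G_p=G(K\otimes\Omega^0_p)$. Since $\mf u$ is nilpotent, the Poincar\'e lemma shows that every flat connection is the gauge transform of the trivial one by an element $g\in G_p$, unique up to $G(K)$. The horizontal points are then the $g\cdot v$ with $v\in V(K)$. Thus
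\[
X(C)=G_\bullet\times_{G(K)}V(K).
\]
The simplicial set $G_\bullet\cong\mf u\otimes K\otimes\Omega^0_\bullet$ is contractible and $G(K)$ acts freely on it. Hence $X(C)$ is the homotopy quotient.

It remains to compare $C$ with a cofibrant model. The algebra $B=C^*(\mf u)$ is cofibrant. Factor $B\to C$ as a cofibration $B\to C'$ followed by a quasi-isomorphism. Both $X(C)$ and $X(C')$ are fibrations over the connected space $X(B)=G_\bullet/G(K)$. Their fibres over the trivial connection are $V(K)$ and $X(C'\otimes_B\Q)$.

Since $\mf u$ lowers the weight on $\OO(V)$, the $B$-module $C$ is semifree. So $C'\otimes_B\Q$ is a cofibrant model of $\OO(V)$, and the second fibre is $\Map(\OO(V),S_b\otimes K)$. Both algebras here are discrete, so this space is the set of weighted homomorphisms, which is $V(K)$. It follows that $X(C)\to X(C')$ is an equivalence.
\end{proof}

\section{Examples and applications}\label{sec:examples}

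\subsection{Lie algebras}

Theorem \ref{thm:general} also prescribes higher homotopy groups of the moduli space.

\begin{corollary}\label{cor:lie}
Let $\mf g$ be a finite-dimensional dg Lie algebra over $\Q$ with an extra grading by positive weights, and let $n\geq1$. There is a simply connected Poincar\'e duality algebra $H$ such that, naturally in $K$,
\[
\tau_{\leq n}\M_H(K)\simeq\tau_{\leq n}\MC(\mf g\otimes K\otimes\Omega_\bullet).
\]
\end{corollary}

\begin{proof}
Give $\mf g_w^\vee$ weight $w$, and let $b\geq1$ bound these weights. The algebra $C^*(\mf g)$ is cofibrant and generated in weights $\leq b$. Thus $\Map(C^*(\mf g),S_b\otimes K)$ is the simplicial set of maps $C^*(\mf g)\to K\otimes\Omega_\bullet$, that is, of Maurer--Cartan elements. Apply Theorem \ref{thm:general} to the truncation of $C^*(\mf g)$.
\end{proof}

By \cite[Theorem 1.3 and Section 3.4]{CCN}, weighted Lie algebras classify $\Gm$-equivariant formal moduli problems. The Maurer--Cartan space of $\mf g$ is the value of such a problem on $S_b$. This is the interpretation mentioned in the introduction.

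\subsection{Varieties and intrinsic formality}

\begin{corollary}\label{cor:projective}
For every projective $\Q$-scheme $Z$ there is a closed simply connected manifold, with rational cohomology $H$, such that for every field $K$ of characteristic zero
\[
\T_H(K)\cong\{\text{the formal type}\}\sqcup Z(K).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to an affine cone over $Z$, with $\Gamma=\Gm$.
\end{proof}

\begin{example}
Quotients that are not conical occur as open pieces. Let a linear algebraic group $\Gamma_0$ act on a nonempty affine scheme $W$ of finite type, and embed $W$ equivariantly as a closed subscheme of a representation $U$. Let $V\subseteq\mathbb A^1\times U$ be the cone over its projective closure, with $\Gamma=\Gamma_0\times\Gm$. The part of $\T_H(K)$ on which the first coordinate is invertible is $W(K)/\Gamma_0(K)$.
\end{example}

\begin{example}
Call $H$ \emph{intrinsically formal} over $K$ if $\T_H(K)$ is a point. In Corollary \ref{cor:projective} this happens exactly when $Z(K)$ is empty. Formality of a given space does not depend on the field \cite{HS,Sul}, but intrinsic formality does. Taking for $Z$ Selmer's cubic $3x^3+4y^3+5z^3=0$ gives an algebra that is intrinsically formal over $\Q$ and over none of its completions.

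Taking $V=\operatorname{Spec}\Q[x]/(x^2)$ and $\Gamma=\Gm$ gives an algebra that is intrinsically formal over every field of characteristic zero, but not over $\Q[\epsilon]/(\epsilon^2)$.
\end{example}

\subsection{Fibrations}

Theorem \ref{thm:fibrations} follows from Theorem \ref{thm:main} and the next statement.

\begin{proposition}
Let $H$ be finite-dimensional and simply connected. There are rationalizations $B,X$ of finite simply connected complexes such that the fibre homotopy types of fibrations over $B$ with fibre $X$ are in bijection with $\T_H(\Q)$.
\end{proposition}

\begin{proof}
Let $N\geq2$ bound the degrees of $H$, and choose $L>N+1$. Let $H'$ be $H$ with all degrees multiplied by $2L+1$, and let $X$ be the formal rational space with cohomology $H'$. Let $B$ be the rational space with model $R=\Q[u]/(u^{N+1})$, where $|u|=2L$.

\emph{Sections.} In the Quillen model of $X$, a Lie word of length $k$ whose letters have total $H$-degree $e\geq2k$ contributes to $\pi_i(X)$ for $i=2Le+(e-k+1)$. If $i\leq2LN$, then $2\leq e-k+1\leq N$, so $i$ is not congruent to $0$ or $-1$ modulo $2L$. Hence $H^{i+1}(B;\pi_iX)=H^i(B;\pi_iX)=0$ for all $i$. Every fibration over $B$ with fibre $X$ thus has a section, unique up to homotopy. By Sullivan's theory \cite[Sections 15 and 17]{FHT}, it remains to classify augmented $R$-algebras $A$ with $A\otimes^{\mathbb L}_R\Q\simeq H'$.

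\emph{A degree count.} Consider an $R$-multilinear operation on $H'^+\otimes R$ of arity $k\geq1$ and degree $\varepsilon-k$, where $\varepsilon\in\{1,2\}$. Suppose that its coefficient at $u^j$ is nonzero, of degree $e$ for the grading of $H$. Then
\[
(2L+1)e+2Lj=\varepsilon-k,\qquad 0\leq j\leq N,\qquad e\leq N-2k.
\]
These conditions give $k<N$ and $e>-N$. The right side of $2L(e+j)=\varepsilon-k-e$ is therefore smaller than $2L$ in absolute value, and both sides vanish:
\begin{equation}\label{eq:count}
e=\varepsilon-k,\qquad j=k-\varepsilon.
\end{equation}

\emph{Classification.} The minimal semifree model of the $R$-module $A^+$ is $H'^+\otimes R$ with some differential. This differential is zero by \eqref{eq:count} with $k=1$ and $\varepsilon=2$. So Proposition \ref{prop:minimal} applies over $R$. By \eqref{eq:count}, the minimal structures have the form $(u^{k-2}m_k)$ and the $\infty$-morphisms have the form $(u^{k-1}f_k)$, where $m_k$ and $f_k$ are operations on $H^+$ of degrees $2-k$ and $1-k$.

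The identities that these families must satisfy are the usual ones for $(m_k)$ and $(f_k)$, multiplied in arity $k$ by $u^{k-3}$ and $u^{k-2}$ respectively. These powers are nonzero for $k\leq N$. For $k>N$ the identities hold by degree. Moreover, every such structure reduces modulo $u$ to one with no higher operations. The algebras to be classified therefore correspond to minimal $C_\infty$-structures extending the product of $H$, up to $\infty$-isomorphism. These form $\T_H(\Q)$.
\end{proof}

\section{From cubes to algebras}\label{sec:rees}

In this section we replace a cube of algebras by one finite-dimensional algebra with the same weighted realizations. Fix a finite set $I$ and an integer $r\geq2$. A \emph{cube} is a functor $F$ from the poset of subsets of $I$ to connected weighted algebras with weights $w\in[0,r]$. Strict cubes present the corresponding $\infty$-category of diagrams \cite[Proposition 4.2.4.4]{HTT}.

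\begin{construction}
Let $K[c]$ be the polynomial ring on variables $c_i$ of degree $0$, for $i\in I$. The \emph{Rees algebra} of a cube is the $K[c]$-algebra
\[
\Rees(F)=\bigoplus_{\alpha\in\N^I}c^\alpha F(\supp\alpha).
\]
To multiply $c^\alpha x$ and $c^\beta y$, map $x$ and $y$ to $F(\supp\alpha\cup\supp\beta)$ and multiply there. This algebra has weights $(w,\alpha)\in[0,r]\times\N^I$. Let $H_F$ be its truncation to the \emph{box} $[0,r]\times[0,r]^I$. Both constructions commute with cohomology.
\end{construction}

Consider a $K[c]$-algebra $A$ with weights in either of these two ranges. We call it \emph{cubical} if, within that range:
\begin{enumerate}
\item $K[c]\to A$ is a quasi-isomorphism in the weights $(0,\alpha)$;
\item $c_i\colon A_{w,\alpha}\to A_{w,\alpha+e_i}$ is a quasi-isomorphism whenever $\alpha_i\geq1$.
\end{enumerate}

\begin{lemma}\label{lem:rees}
The functor $\Rees$ is an equivalence from the $\infty$-category of cubes to that of cubical algebras with weights in $[0,r]\times\N^I$.
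\end{lemma}

\begin{proof}
Given a cubical algebra $A$, let $F_A(J)$ be the part of $A[c_i^{-1}:i\in J]$ with $\alpha=0$. This defines a cube. The construction preserves quasi-isomorphisms, since localization is exact, and $F_{\Rees(F)}=F$. There is a natural map of $K[c]$-algebras
\[
A\longrightarrow\Rees(F_A),\qquad A_{w,\alpha}\ni x\longmapsto c^\alpha\cdot(x/c^\alpha).
\]
In weight $(w,\alpha)$ it is the map from $A_{w,\alpha}$ to the filtered colimit of the $A_{w,\beta}$ with $\beta\geq\alpha$ and $\supp\beta=\supp\alpha$. By condition (2) this is a quasi-isomorphism.
\end{proof}

Truncation usually changes the deformation theory of an algebra. Here it does not, because a product of weight $w$ has at most $w$ factors of positive weight.

\begin{lemma}\label{lem:box}
Truncation is an equivalence between the $\infty$-categories of cubical algebras in the two ranges.
\end{lemma}

\begin{proof}
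Let $\D$ and $\D'$ be the derived $\infty$-categories of weighted $K[c]$-modules in the two ranges, with the truncated tensor product over $K[c]$. An object $M$ of $\D$ is a family of functors $M_w$ from the poset $\N^I$ to the derived $\infty$-category of $K$, for $0\leq w\leq r$. Truncation $\rho\colon\D\to\D'$ restricts these functors to $[0,r]^I$, and it is symmetric monoidal.

Let $\D_0\subseteq\D$ be the full subcategory of those $M$ for which $c_i\colon M_{w,\alpha}\to M_{w,\alpha+e_i}$ is an equivalence whenever $\alpha_i\geq w$. The inclusion $[0,w]^I\subseteq\N^I$ has the right adjoint $\alpha\mapsto\min(\alpha,w)$, taken coordinatewise. So $M$ lies in $\D_0$ exactly when each $M_w$ is left Kan extended from $[0,w]^I$. This has two consequences.

First, since $w\leq r$, the functor $\rho$ is fully faithful on $\D_0$. Its essential image $\D_0'$ consists of the modules that satisfy the same condition inside the box.

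Second, $\D_0$ is generated under colimits and shifts by the free modules on one generator of weight $(w,\alpha)$ with $\alpha\in[0,w]^I$. These include the unit, and the tensor product of two of them is another one or zero. Hence $\D_0$ is a symmetric monoidal subcategory.

It follows that $\rho$ identifies commutative algebras in $\D_0$ with commutative algebras in $\D'_0$. A cubical algebra lies in $\D_0$, respectively $\D_0'$: use condition (1) for $w=0$ and condition (2) for $w\geq1$. Finally, an algebra $A$ in $\D_0$ is cubical if and only if $\rho(A)$ is, because $A_{w,\alpha}\simeq A_{w,\min(\alpha,w)}$ naturally in $\alpha$.
\end{proof}

\begin{proposition}\label{prop:rees}
Let $F$ be a cube of finite-dimensional $\Q$-algebras with zero differential.
\begin{enumerate}
\item The group of weighted automorphisms of $H_F\otimes K$ is $\Aut(F\otimes K)\times(K^\times)^I$, where the second factor acts through the weights $\alpha$.
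\item There is a natural $\Aut(F\otimes K)$-equivariant equivalence $\Mw_F(K)\simeq\Mw_{H_F}(K)$. The group $(K^\times)^I$ acts trivially on $\pi_0\Mw_{H_F}(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_1,F_2$ be cubes over $K$ with zero differential, and let $\varphi\colon H_{F_1}\to H_{F_2}$ be a weighted $K[c]$-algebra isomorphism. It is determined by its restrictions $\varphi_J\colon F_1(J)\to F_2(J)$ to the summands indexed by the indicator vectors $1_J$. These commute with the maps in the cubes by $K[c]$-linearity. They are multiplicative because $2\cdot1_J$ lies in the box. So such isomorphisms correspond to isomorphisms of cubes. An arbitrary weighted automorphism multiplies each $c_i$ by a unit, which gives (1).

By this observation and Lemmas \ref{lem:rees} and \ref{lem:box}, the space $\Mw_F(K)$ is equivalent to the space of weighted realizations of $H_F$ as a $K[c]$-algebra. Now $K[c]$ is free on the $c_i$. For any weighted realization $A$ of $H_F$, the complex $A_{0,e_i}$ has cohomology in degree $0$ only. The space of $K[c]$-algebra structures on $A$ is therefore the set $\prod_iH^0(A_{0,e_i})$, and the marking selects exactly one element of it. This gives the equivalence in (2).

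The weight action of $(K^\times)^I$ on $H^*(A)$ is induced by its weight action on $A$. So it does not change the class of a marked algebra.
\end{proof}

\section{Realizations of a cube}\label{sec:cube}

We now construct a cube whose realizations form the mapping space in Theorem \ref{thm:general}. All its vertices but one are discrete. The only freedom in realizing it then lies in the higher homotopies for the maps into the exceptional vertex.

\begin{lemma}\label{lem:vertex}
Let $F$ be a cube of $\Q$-algebras with zero differential, and let $J_0\subseteq I$ and $\ell\geq1$. Suppose that:
\begin{enumerate}
\item $F(J)$ lies in degree $0$ for $J\neq J_0$, and $F(J)=\Q$ for $J\supsetneq J_0$;
\item the weight $w$ part of $F(J_0)$ lies in degree $-2\ell w$.
\end{enumerate}
Then there is a natural $\Aut(F\otimes K)$-equivariant equivalence
\[
\Mw_F(K)\simeq\lim_{J\subsetneq J_0}\Map\big(F(J),F(J_0)\otimes K\big).
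\]
\end{lemma}

\begin{proof}
A realization takes terminal values on the upward closed set of all $J\supsetneq J_0$. It is therefore right Kan extended from the complementary poset $\Pi$, and we may restrict to $\Pi$. The element $J_0$ is maximal in $\Pi$. So a diagram on $\Pi$ consists of a diagram on $\Pi\setminus\{J_0\}$, an algebra at $J_0$, and a cocone from the vertices $J\subsetneq J_0$ to this algebra.

Discrete algebras form an ordinary category. The space of realizations of the restriction of $F$ to $\Pi\setminus\{J_0\}$ is thus contractible. So is the space of realizations of $F(J_0)$, because this algebra becomes discrete after shearing. What remains is the space of cocones that induce the prescribed maps on cohomology. This condition is automatic: in weight $0$ the maps are units, and in positive weights they vanish by degree. The space of all cocones is the stated limit.
\end{proof}

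\begin{proposition}\label{prop:cube}
Let $E$, $b$ and $\Gamma_0$ be as in Theorem \ref{thm:general}. For suitable $I$ and $r$ there is a cube $F$ of finite-dimensional $\Q$-algebras with zero differential, and a natural equivalence
\[
\Map(E,S_b\otimes K)\simeq\Mw_F(K).
\]
It sends the trivial map to $F\otimes K$. On $\pi_0$ it identifies the orbits of $\Gamma_0(K)\times K^\times$ with those of $\Aut(F\otimes K)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a simplicial model.} Choose $\ell\geq1$ such that $E$ lies in degrees $\leq2\ell$. Shear $E$ and $S_b$ by $w\mapsto-2\ell w$, and call the results $E'$ and $S'$. This does not change the mapping space. The algebra $E'$ lies in degrees $\leq0$, and $S'$ lies in degrees $[-m,0]$ with $m=2\ell b$. In particular, $\Map(A,S'\otimes K)$ is $m$-truncated for every discrete algebra $A$.

Put $\Gamma_1=\Gamma_0\times\Gm$, where $\Gm$ acts through the weights. By Lemma \ref{lem:simplicial} we have $E'\simeq\colim_{\Delta^{\mathrm{op}}}P_\bullet$, where the $P_j$ are finite-dimensional algebras in degree $0$ with compatible $\Gamma_1$-actions. Put $q=m+2$ and $J_0=\{0,\dots,q\}$. Then
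\begin{equation}\label{eq:tot}
\Map(E',S'\otimes K)\simeq\lim_{[j]\in\Delta_{\leq q}}\Map(P_j,S'\otimes K)\simeq\lim_{\emptyset\neq\sigma\subseteq J_0}\Map(P_{|\sigma|-1},S'\otimes K).
\end{equation}
The first equivalence holds because a totalization of $m$-truncated spaces agrees with its $q$-th partial totalization. The second is the usual description of a partial totalization as the limit of a punctured cube \cite[Lemma 1.2.4.17]{HA}.

\emph{Step 2: the cube.} Apply Lemma \ref{lem:chevalley} to $P_q$. We obtain an integer $r\geq\max(b,2)$, an equivariant surjection $Q\to P_q$, and finitely many ideals $(\mf a_j)_{j\in I_1}$ of $Q$ whose common stabilizer is $\Gamma_1$. Let $I=J_0\sqcup I_1$ and define
\[
F(J)=\begin{cases}
Q&\text{if }J=\emptyset,\\
P_{q-|J|}&\text{if }\emptyset\neq J\subsetneq J_0,\\
S'&\text{if }J=J_0,\\
Q/\mf a_j&\text{if }J=\{j\}\text{ with }j\in I_1,\\
\Q&\text{otherwise.}
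\end{cases}
\]
In the second case $F(J)$ is the value of $P_\bullet$ on the ordered set $\sigma=J_0\setminus J$, and the maps between these vertices are face maps. The maps out of $Q$ are given by $Q\to P_q$ and by the quotient maps. All maps to $S'$ and to $\Q$ factor through the augmentations.

\emph{Step 3: realizations.} Lemma \ref{lem:vertex} applies to $F$. The resulting limit is the last one in \eqref{eq:tot}, except that $Q$ replaces $P_q$ at the terminal index $\sigma=J_0$. This makes no difference. Indeed, the poset of proper nonempty subsets of $J_0$ has the homotopy type of $S^{q-1}$. For any diagram of spaces $Y$ we therefore have
\[
\lim_{\emptyset\neq\sigma\subseteq J_0}Y_\sigma\simeq\Big(\lim_{\emptyset\neq\sigma\subsetneq J_0}Y_\sigma\Big)\times_{\Map(S^{q-1},Y_{J_0})}Y_{J_0}.
\]
In both of our diagrams $Y_{J_0}$ is $(q-2)$-truncated, so $Y_{J_0}\to\Map(S^{q-1},Y_{J_0})$ is an equivalence. Both limits thus agree with the limit over the proper subsets. This gives the required equivalence. The trivial map corresponds to the cocone through $K$, which is that of $F\otimes K$.

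\emph{Step 4: automorphisms.} The map $Q\to F(J)$ is surjective for every $J\neq J_0$. An automorphism of $F\otimes K$ is thus determined by its components on $Q\otimes K$ and $S'\otimes K$. The first preserves the ideals $\mf a_j\otimes K$, so it lies in $\Gamma_1(K)$. The second multiplies $t$ by a unit. Every such pair occurs, and hence
\[
\Aut(F\otimes K)=\Gamma_1(K)\times K^\times.
\]
All the equivalences above are equivariant for this group, acting on $E$ and on $S_b$. Rescaling $t$ has the same effect on weighted maps as the weight action on $E$. So the orbits are those of $\Gamma_1(K)=\Gamma_0(K)\times K^\times$.
\end{proof}

\section{Change of base}\label{sec:base}

So far all realizations have been weighted. In this section we arrange Poincar\'e duality and then remove the weights.

\subsection{Poincar\'e duality}

Let $H_1$ be a finite-dimensional connected weighted algebra with zero differential and weights in $[0,r]^m$. Form the square zero extension
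\[
H_2=H_1\oplus H_1^\vee[-1].
\]
It is weighted by $\N^{m+1}$ as follows: an element of $H_1$ of weight $\chi$ gets weight $(\chi,0)$, and the dual of that weight space gets weight $((r,\dots,r)-\chi,1)$. Then $H_2$ is connected. Its product gives a perfect pairing with values in the line dual to the unit, which lies in degree $1$.

\begin{lemma}\label{lem:PD}
Taking the part with last weight $0$ gives a natural equivalence $\Mw_{H_2}(K)\simeq\Mw_{H_1}(K)$. It is equivariant for the restriction map between the groups of weighted automorphisms, and this restriction map is surjective.
\end{lemma}

\begin{proof}
An algebra whose last weight lies in $\{0,1\}$ is a pair of an algebra $A$ and an $A$-module. The fibre over a realization $A$ of $H_1$ is thus the space of weighted $A$-modules with cohomology identified with $H_1^\vee\otimes K$, up to fixed shifts of degree and weight. These modules are perfect over $K$. Dualizing over $K$ turns them into $A$-modules $M$ with an $H_1$-linear identification $H^*(M)\cong H_1\otimes K$.

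For such an $M$, the space of weighted $A$-linear maps $A\to M$ is the set $H^0(M_0)=K$. The element $1$ gives the unique equivalence that respects the markings. The fibre is therefore contractible. Finally, every automorphism of $H_1\otimes K$ extends to $H_2\otimes K$ by its contragredient.
\end{proof}

\subsection{Forgetting the weights}

\begin{lemma}\label{lem:separation}
Let $H_2$ be a finite-dimensional connected weighted algebra with zero differential, and let $n\geq1$. There is a shear $H$ of $H_2$ such that $H^+$ lies in degrees $\geq5$ and the following holds. If $x_0,\dots,x_k\in H^+$, with $k\geq1$, are nonzero and homogeneous for degree and weight, and
\[
1-n\;\leq\;|x_0|-\sum_{i=1}^k|x_i|+k\;\leq\;2,
\]
then $\wt(x_0)=\sum_{i=1}^k\wt(x_i)$.
\end{lemma}

\begin{proof}
Put $\chi=\wt(x_0)-\sum_i\wt(x_i)$, and let $\delta$ be the middle term of the inequality, computed before shearing. Shearing by $\omega$ replaces $\delta$ by $\delta+\omega(\chi)$. Let $a$ bound the absolute values of the degrees in $H_2$, so that $|\delta|\leq k(2a+1)$. Let $p\geq 1$ bound the sums of the coordinates of its weights.

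Only finitely many vectors $\chi$ occur with $k\leq4p$. Choose a linear form $\omega_0$, with rational coefficients in $[1,2]$, that vanishes on none of the nonzero ones. For $k>4p$ we have $\omega_0(\chi)\leq2p-k<-k/2$.

Take $\omega=L\omega_0$, where $L$ is large and makes all coefficients even integers. If $k\leq4p$ and $\chi\neq0$, then $\delta+\omega(\chi)$ lies outside $[1-n,2]$, as there are finitely many cases. If $k>4p$, then
\[
\delta+\omega(\chi)\leq k(2a+1-L/2)<1-n.
\]
Finally, all new degrees in $H^+$ are at least $L-a\geq5$.
\end{proof}

\begin{proposition}\label{prop:forget}
For $H$ as in Lemma \ref{lem:separation}, every automorphism of the graded $K$-algebra $H\otimes K$ preserves the weights. The forgetful map $\Mw_H(K)\to\M_H(K)$ is an equivalence on $n$-truncations.
\end{proposition}

\begin{proof}
By the lemma, a $k$-linear operation on $H^+\otimes K$ preserves weights whenever its degree lies in $[1-n-k,2-k]$. This applies to automorphisms, with $k=1$ and degree $0$. It also applies to the operations $m_k$ of a minimal structure. By Proposition \ref{prop:minimal}(1), the weighted and unweighted realizations are therefore represented by the same set of minimal structures.

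A $p$-simplex of the mapping space in Proposition \ref{prop:minimal}(2) is a sum of $k$-linear operations of degree $1-k-j$ multiplied by $j$-forms, where $0\leq j\leq p$. For $p\leq n$ these operations preserve weights. So the weighted and unweighted mapping spaces are Kan complexes with the same $n$-skeleton, and hence with the same $(n-1)$-truncation. The same holds for the unions of components that induce the identity on cohomology. These are the path spaces of $\Mw_H(K)$ and $\M_H(K)$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $F$ be the cube of Proposition \ref{prop:cube}, and put $H_1=H_F$. Form $H_2$ as in Lemma \ref{lem:PD}, and let $H$ be its shear from Lemma \ref{lem:separation}. None of these choices depends on $K$. The algebra $H$ is simply connected and satisfies Poincar\'e duality. Its formal dimension is at least $5$, and it is odd because shearing preserves parity.

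Proposition \ref{prop:cube}, Proposition \ref{prop:rees}, Lemma \ref{lem:PD} and shearing give natural equivalences
\[
\Map(E,S_b\otimes K)\simeq\Mw_F(K)\simeq\Mw_{H_1}(K)\simeq\Mw_{H_2}(K)\simeq\Mw_H(K).
\]
They carry the trivial map to $H\otimes K$. By the same results, they carry the orbits of $\Gamma_0(K)\times K^\times$ on $\pi_0$ to the orbits of the weighted automorphisms of $H\otimes K$. Composing with the forgetful map and applying Proposition \ref{prop:forget} proves both assertions. \qed

\appendix
\section{Algebraic toolkit}\label{sec:toolkit}

In this appendix $\Gamma_0$ is a linear algebraic group over $\Q$, and $\Gamma_1=\Gamma_0\times\Gm$. The second factor always acts through the weights.

\subsection{Simplicial models}

\begin{lemma}\label{lem:simplicial}
Let $E$ be a finite-dimensional algebra in degrees $\leq0$, with weights in $[0,b]$, with $E_0=\Q$, and with a $\Gamma_1$-action. There is a simplicial weighted algebra $P_\bullet$ with a $\Gamma_1$-action such that:
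\begin{enumerate}
\item each $P_j$ is finite-dimensional and connected, lies in degree $0$, and has weights in $[0,b]$;
\item $E\otimes K\simeq\colim_{\Delta^{\mathrm{op}}}P_\bullet\otimes K$, naturally in $K$ and compatibly with $\Gamma_1(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde E\to E$ be the bar-cobar resolution \cite[Section 11.3]{LV}. It is cofibrant and carries a $\Gamma_1$-action. It lies in degrees $\leq0$, and it is finite-dimensional in each weight because $E^+$ has positive weights.

In characteristic zero, normalization $\mathrm N$ with the shuffle product is the right adjoint in a Quillen equivalence between simplicial commutative algebras and commutative dg algebras in degrees $\leq0$ \cite[Part I, Section 4]{Qui}. Let $\mathrm N^*$ be its left adjoint. Then $\tilde E\to\mathrm N\mathrm N^*\tilde E$ is a quasi-isomorphism.

The simplicial algebra $\mathrm N^*\tilde E$ is a natural quotient of the symmetric algebra on the Dold--Kan transform of $\tilde E^+$. Its formation commutes with extension of scalars. So it has an algebraic $\Gamma_1$-action, and it is connected and finite-dimensional in each weight and simplicial degree. Let $P_\bullet$ be its truncation to weights $\leq b$. Then $\mathrm NP_\bullet\simeq E$ equivariantly. Since geometric realizations of algebras are computed on underlying complexes, $\mathrm NP_\bullet\otimes K$ is the colimit of $P_\bullet\otimes K$.
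\end{proof}

\subsection{Prescribing automorphisms}

The next lemma is a form of Chevalley's theorem that a closed subgroup is a stabilizer.

\begin{lemma}\label{lem:chevalley}
Let $P$ be a finite-dimensional connected weighted algebra in degree $0$ with a $\Gamma_1$-action. For all large $r$ there are an algebra $Q$ of the same kind with weights in $[0,r]$, an equivariant surjection $Q\to P$, and finitely many ideals $\mf a_j\subseteq Q^+$ with the following property. For every $K$, the group of weighted automorphisms of $Q\otimes K$ that preserve each $\mf a_j\otimes K$ is $\Gamma_1(K)$.
\end{lemma}

\begin{proof}
Let $U$ be a faithful representation of $\Gamma_0$. Put $W=P^+\oplus U\oplus\Q$, with the last two summands in weight $1$. Then $\Gamma_1$ is a closed subgroup of $\GL(W)$. Let $d=\dim W$, and view $\tilde Q=\Sym(W\otimes\Q^d)$ as the ring of functions on $(W^\vee)^d$. A basis $\xi$ of $W^\vee$ is a point of this space whose $\GL(W)$-orbit is free and open. Consider the following $\Gamma_1$-stable ideals of $\tilde Q$:
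\begin{enumerate}
\item the ideal $\mf a_0$ of the closure of $\Gamma_1\xi$;
\item for each weight $w$ of $W$ and each vector $v$ of the form $e_i$ or $e_1+e_i$, the ideal generated by $W_w\otimes v$.
\end{enumerate}
They are homogeneous and proper, so they lie in $\tilde Q^+$. Let $r$ bound the weights of $W$ and of a set of generators of $\mf a_0$. Let $Q$ be the truncation of $\tilde Q$ to weights $\leq r$, with the images of these ideals. Projection onto $P^+\otimes e_1$ defines the surjection $Q\to P$.

An automorphism that preserves an ideal in (2) preserves its part of lowest weight, which is $W_w\otimes v\otimes K$. If it preserves all of them, it acts on every copy of $W$ by the same element $g\in\GL(W\otimes K)$. Suppose that it also preserves $\mf a_0$. Then all generators of $\mf a_0$ vanish at $g^{-1}\xi$. This point therefore lies in the intersection of the closure of $\Gamma_1\xi$ with the open orbit. That intersection is $\Gamma_1\xi$ as a scheme, so $g\in\Gamma_1(K)$.
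\end{proof}

\end{document}
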